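\documentclass[a4paper,fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\rmin}{r_{\min}}
\newcommand{\CL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title{A short construction of the foliation of asymptotically flat
  manifolds by surfaces of Willmore type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Lamm, Metzger and Schulze showed that an end which is close to
  Schwarzschild with positive mass is foliated by area-constrained
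  Willmore spheres, and that these spheres are unique. We give a short
  proof of both statements under the original decay assumptions. The
  linearized Kazdan--Warner identity allows us to rescale the equation
  so that a single contraction yields the leaves, their position and
  the foliation property. In the uniqueness proof, Onofri's inequality
  replaces all higher order curvature estimates.
\end{abstract}

\section*{Introduction}

A closed embedded surface $\Sigma$ in a smooth Riemannian
three-manifold $(M,g)$ is of \emph{Willmore type} if, for some
$\lambda\in\IR$,
\begin{equation}\label{eq:main}
  W:=-\Delta H-H|\Ao|^2-H\,\Rc(\nu,\nu)=\lambda H .
\end{equation}
We write $\nu$ for the unit normal, $A$ for the second fundamental
form, $H$ and $\Ao$ for its trace and trace free part, and $\Rc$ and
$\Sc$ for the Ricci and scalar curvature of $g$. The solutions
of~\eqref{eq:main} are the critical points of
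$\frac12\int_\Sigma H^2\dmu$, or equivalently of the Hawking mass,
among surfaces of a given area.

Huisken and Yau~\cite{HY} and Ye~\cite{Ye} foliated asymptotically
Schwarzschild ends by spheres of constant mean curvature. The
corresponding result for~\eqref{eq:main} is due to Lamm, Metzger and
Schulze~\cite{LMS}. They use a continuity method. It rests on
curvature estimates in the style of Kuwert and Sch\"atzle~\cite{KS},
on a position estimate obtained from the Pohozaev identity and
explicit integration over off-center spheres, and on a spectral
analysis of the linearized operator at every solution. Eichmair and
Koerber~\cite{EK1,EK2} gave a second proof by Lyapunov--Schmidt
reduction, in which the reduced energy is expanded as a function of
the center by means of the Pohozaev identity and Legendre polynomials.
They assume decay of more derivatives of the metric, but need no
smallness and much less of the scalar curvature. Further uniqueness
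results are in~\cite{Ko,EKMS}. We do not recover these extensions. Our
aim is a simple proof of the theorems of~\cite{LMS}.

Let $g^e$ be the Euclidean metric, $r=|x|$, and let $g_m=\phi^4g^e$
with $\phi(r)=1+\frac m{2r}$ be the Schwarzschild metric of mass $m$.
Following~\cite{LMS}, we call $(M,g)$
\emph{$(m,\eta,\sigma)$-asymptotically Schwarzschild} if the
complement of a compact set is identified with
$\IR^3\setminus B_\sigma(0)$ and there
\begin{equation}\label{eq:decay}
  r^2|g-g_m|+r^3|\nabla-\nabla^S|+r^4|\Rc-\Rc^S|
  +r^5|\nabla\Rc-\nabla^S\Rc^S|\le\eta ,
\end{equation}
where the superscript $S$ refers to $g_m$.

\begin{maintheorem}\label{thm:existence}
  Given $m>0$ and $\sigma$, there are $\eta_0>0$, $\lambda_0>0$ and
  $C$ with the following property. Let $(M,g)$ be
  $(m,\eta,\sigma)$-asymptotically Schwarzschild with $\eta<\eta_0$
  and $|\Sc|\le\eta r^{-5}$. Then for every $\lambda\in(0,\lambda_0)$
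  there is a smooth embedded sphere
  $\Sigma_\lambda=\psi_\lambda(S^2)$ with $H>0$ which
  solves~\eqref{eq:main}. It is close to a Euclidean sphere
  $S_{R_\lambda}(a_\lambda)$ in the sense that
  \begin{equation}\label{eq:shape}
    \|\psi_\lambda-(a_\lambda+R_\lambda\id)\|_{W^{2,4}(S^2)}
    \le C\eta R_\lambda^{-1},
  \end{equation}
  and center and radius satisfy
  \begin{equation}\label{eq:position}
    |a_\lambda|+\big|\phi(R_\lambda)^2R_\lambda-(2m/\lambda)^{1/3}\big|
    \le C\eta .
  \end{equation}
  The surfaces $\Sigma_\lambda$, $\lambda\in(0,\lambda_0)$, form a
  smooth foliation of the complement of a compact subset of $M$.
\end{maintheorem}

In~\cite[Theorem~1]{LMS} the estimate~\eqref{eq:position} is printed
without the factor $\phi(R_\lambda)^2$. For the best fitting sphere
this factor is needed already when $\eta=0$, since $S_R(0)$
solves~\eqref{eq:main} in $g_m$ with $\lambda=2m(\phi(R)^2R)^{-3}$,
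cf.~\cite[Section~7]{LMS}. The printed version holds for the
concentric sphere of radius $(2m/\lambda)^{1/3}=R_\lambda+O(1)$. After
scaling to unit size, its $W^{2,2}$-distance from $\Sigma_\lambda$ is
$O(\lambda^{1/3})$ by~\eqref{eq:shape}.

For a surface $\Sigma$ in the end, put
\[
  \rmin=\min_\Sigma r,\qquad
  R_e=\sqrt{|\Sigma|_e/4\pi},\qquad
  \tau=\frac1{R_e|\Sigma|_e}\int_\Sigma x\dmu^e ,
\]
where the index $e$ marks Euclidean quantities.

\begin{maintheorem}\label{thm:uniqueness}
  There are $\tau_0>0$ and $r_0$, depending only on $m$ and $\sigma$,
  with the following property. Let $(M,g)$ be as in
  theorem~\ref{thm:existence} and let $\Sigma$ be a sphere with
  $\rmin>r_0$, $|\tau|<\tau_0$ and $H>0$ which solves~\eqref{eq:main}
  for some $\lambda>0$. Then $\lambda<\lambda_0$ and
  $\Sigma=\Sigma_\lambda$.
\end{maintheorem}

This is~\cite[Theorem~2]{LMS} without the hypothesis that
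$R_e\rmin^{-2}$ is small.

Let us describe the proof. Scaling a sphere of radius $R$ to unit size
turns the mass into a small parameter $\eps=m/R$, and the deviation
from Schwarzschild has size $\eta\eps^2$. The linearized equation has
eigenvalues of order $\eps$ on dilations, $\eps^2$ on translations and
$1$ on the remaining modes. We divide out these powers. The point is
that in Schwarzschild the resulting nonlinear map extends smoothly to
$\eps=0$. This holds because, up to quadratic terms and $\Sc$,
equation~\eqref{eq:main} prescribes the Gauss curvature of
$\frac14H^2$ times the induced metric, so that the Kazdan--Warner
obstruction applies. The equation for $g$ is then a $C^1$-perturbation
of size $\eta$ of a nondegenerate one. The only spectrum we compute is
that of a centered sphere in Schwarzschild. No reduced energy is
expanded, no integral over an off-center sphere is evaluated, and
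neither the Pohozaev identity nor Simons' identity is used.

Moving the center and dividing by powers of the small parameter is the
method of Ye~\cite{Ye}, which was adapted to small Willmore spheres
in~\cite{LMS2}. That only the scalar curvature affects translations at
leading order was found in~\cite{LMS} and~\cite{EK1} from the Pohozaev
identity, and lemma~\ref{lem:cancel} is a local form of this fact. The
first step towards uniqueness, dividing~\eqref{eq:main} by $H$ and
applying the theorem of De~Lellis and M\"uller, is also taken
from~\cite{LMS}. Apart from linear elliptic theory~\cite{GT}, we quote
only the two general results in section~\ref{sec:quoted}.

Section~\ref{sec:prelim} collects preliminary material. In
section~\ref{sec:operator} we set up the equation and linearize it on
centered spheres. Section~\ref{sec:integral} contains the a priori
estimate for theorem~\ref{thm:uniqueness}, and
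section~\ref{sec:position} the cancellation in the translation modes.
The rescaled operator is studied in section~\ref{sec:rescaled}, and
both theorems are proved in section~\ref{sec:foliation}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $g$ satisfies~\eqref{eq:decay} and $|\Sc|\le\eta r^{-5}$
with $\eta\le1$. Constants $C$, and the meaning of ``large'' and
``small'', depend only on $m$ and $\sigma$. The metric, measure and
Laplacian of the unit sphere $S^2$ are $\gamma_0$, $\mu_0$ and
$\Delta_0$. We denote by $\Pi_0$ and $\Pi_1$ the $L^2$-projections onto
the constants and onto the functions $\langle a,x\rangle$,
$a\in\IR^3$, and put $\Pi_2=I-\Pi_0-\Pi_1$ and $v_i=\Pi_iv$.

\subsection{Geometric equations}

Let $\gamma$ be the induced metric of a surface and $K_\gamma$ its
Gauss curvature. The Gauss equation reads
$2K_\gamma=\Sc-2\Rc(\nu,\nu)+\frac12H^2-|\Ao|^2$. If $H>0$, the metric
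$\hat\gamma=\frac14H^2\gamma$ satisfies
$\frac14H^2K_{\hat\gamma}=K_\gamma-\Delta\log H$. Hence
\begin{align}
  -W/H&=\Delta\log H+|\nabla\log H|^2+|\Ao|^2+\Rc(\nu,\nu)
  \label{eq:id1}\\
  &=\tfrac14H^2(1-K_{\hat\gamma})+|\nabla\log H|^2
  +\tfrac12|\Ao|^2+\tfrac12\Sc .\label{eq:id2}
\end{align}
The next lemma is the linearized Kazdan--Warner identity~\cite{KW}.

\begin{lemma}\label{lem:KW}
  The first variation $\dot K$ of the Gauss curvature at $\gamma_0$,
  in any direction $k$, satisfies $\Pi_1\dot K=0$.
\end{lemma}
\begin{proof}
  We have $2\dot K=\Div\Div k-\Delta_0\tr k-\tr k$. The function
  $\varphi=\langle a,x\rangle$ has Hessian $-\varphi\gamma_0$, so
  $2\int\varphi\dot K\dmu_0=\int(-1+2-1)\varphi\tr k\dmu_0=0$.
\end{proof}

\subsection{Asymptotically Schwarzschild manifolds}

For large $R$ put $\eps=m/R$ and $g^R_{ij}(x)=g_{ij}(Rx)$. A surface
$\Sigma$ solves~\eqref{eq:main} for $(g,\lambda)$ if and only if
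$R^{-1}\Sigma$ does so for $(g^R,R^2\lambda)$. The scaling takes $g_m$
to the Schwarzschild metric $g_\eps$ of mass $\eps$. With
$\Omega_k=\{1/k\le r\le k\}$, our assumptions give on $\Omega_5$
\begin{equation}\label{eq:scaled}
  \|g^R-g_\eps\|_{C^1}+\|\Rc_{g^R}-\Rc_{g_\eps}\|_{C^1}\le C\eta\eps^2,
  \qquad|\Sc_{g^R}|\le C\eta\eps^3 .
\end{equation}
They do not bound the second derivatives of the metric. We gain such a
bound by a variant of harmonic coordinates, cf.~\cite{DK,JK}. A reader
willing to assume $r^4|\partial^2(g-g_m)|\le\eta$ may take $y=\id$.

\begin{lemma}\label{lem:coordinates}
  For large $R$ there is a smooth embedding $y:\Omega_5\to\IR^3$, with
  image containing $\Omega_4$, such that $\tilde g=y_*g^R$ satisfies
  on $\Omega_2$
  \[
    \|y^{\pm1}-\id\|_{C^2}+\|\tilde g-g_\eps\|_{C^2}
    +\|\Rc_{\tilde g}-\Rc_{g_\eps}\|_{C^1}\le C\eta\eps^2,
    \qquad|\Sc_{\tilde g}|\le C\eta\eps^3 .
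  \]
\end{lemma}
\begin{proof}
  Write $g$ for $g^R$, and call two quantities \emph{close} if they
  differ by at most $C\eta\eps^2$. Let $f^i=\Delta_{g_\eps}x^i$ and
  solve $\Delta_gy^i=f^i$ in $\Omega_5$ with $y=x$ on the boundary.
  Since $\Delta_g(y^i-x^i)=(\Delta_{g_\eps}-\Delta_g)x^i$, the
  $L^p$-estimates show that $y$ is close to $\id$ in
  $W^{2,12}\subset C^{1,1/2}$. So $y$ is an embedding, and $y^{-1}$ is
  defined on $\Omega_4$ and close to $\id$ in $C^{1,1/2}$.

  Bochner's formula for $G^{ij}=g(\nabla y^i,\nabla y^j)$ is
  \begin{equation}\label{eq:bochner}
    \Delta_gG^{ij}=2g(\nabla^2y^i,\nabla^2y^j)
    +2\Rc(\nabla y^i,\nabla y^j)
    +g(\nabla f^i,\nabla y^j)+g(\nabla y^i,\nabla f^j).
  \end{equation}
  The same formula holds with $(g_\eps,x,g_\eps^{ij})$ in place of
  $(g,y,G^{ij})$. The two right hand sides are close in $L^6$, and
  $G^{ij}$ is close to $g_\eps^{ij}$ in $C^0$. By interior estimates
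  it is then close in $W^{2,6}(\Omega_4)\subset C^{1,1/2}(\Omega_4)$.
  As $\tilde g^{ij}=G^{ij}\circ y^{-1}$, the metrics $\tilde g$ and
  $g_\eps$ are close in $C^{1,1/2}(\Omega_3)$. The transformation law
  \[
    \partial_a\partial_by^i=\Gamma^c_{ab}\,\partial_cy^i
    -(\tilde\Gamma^i_{jk}\circ y)\,\partial_ay^j\partial_by^k
  \]
  now shows that $y$ and $y^{-1}$ are close to $\id$ in $C^2$, on
  $y^{-1}(\Omega_3)\supset\Omega_2$ and on $\Omega_3$ respectively. So
  the curvature bounds in~\eqref{eq:scaled} pass to $\tilde g$ on
  $\Omega_3$.

  Finally, read~\eqref{eq:bochner} in the coordinates $y$. It
  expresses $\Delta_{\tilde g}\tilde g^{ij}$ as a smooth function of
  $\tilde g$, $\partial\tilde g$, $\Rc_{\tilde g}$ and
  $\partial(f\circ y^{-1})$. These are close in $C^{0,1/2}(\Omega_3)$
  to their counterparts for $g_\eps$. By the interior Schauder
  estimates, $\tilde g$ is close to $g_\eps$ in $C^{2,1/2}(\Omega_2)$.
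\end{proof}

From now on $\eps$, $y$ and $\tilde g$ are determined by the scale $R$
as in this proof.

\subsection{Almost umbilical surfaces and Onofri's inequality}
\label{sec:quoted}

\begin{theorem}[De Lellis and M\"uller \cite{DM1,DM2}]\label{thm:DM}
  There is a universal constant $c$ such that the following holds. Let
  $\Sigma\subset\IR^3$ be a smooth closed connected surface of area
  $4\pi$ with $\|\Ao^e\|_{L^2}\le1/c$. Then there are $b\in\IR^3$ and
  a conformal diffeomorphism $\psi:S^2\to\Sigma$, with
  $\psi^*g^e=h^2\gamma_0$, such that
  \[
    \|\psi-(b+\id)\|_{W^{2,2}(S^2)}+\sup|h-1|\le c\|\Ao^e\|_{L^2}.
  \]
\end{theorem}

\begin{theorem}[Onofri \cite{On}]\label{thm:onofri}
  Every $w\in W^{1,2}(S^2)$ satisfies
  \[
    \log\Big(\frac1{4\pi}\int e^w\dmu_0\Big)
    \le\frac1{4\pi}\int w\dmu_0+\frac1{16\pi}\int|\nabla w|^2\dmu_0 .
  \]
\end{theorem}

\section{The equation and its linearization}\label{sec:operator}

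Let $X=W^{2,4}(S^2)\subset C^{1,1/2}(S^2)$, and let $Y$ be the dual of
$W^{2,4/3}(S^2)$. Functions are regarded as elements of $Y$ by
integration against $\mu_0$. Recall that
$W^{2,4/3}\subset W^{1,4}\subset C^{0,1/2}$. The $\Pi_i$ act on $X$
and on $Y$, and
\begin{equation}\label{eq:iso}
  \Delta_0(\Delta_0+2):\Pi_2X\to\Pi_2Y\quad\text{is an isomorphism.}
\end{equation}
Indeed, $\Delta_0+2:\Pi_2X\to\Pi_2L^4$ is an isomorphism, and so is
$\Delta_0:\Pi_2L^4\to\Pi_2Y$, the adjoint of
$\Delta_0:\Pi_2W^{2,4/3}\to\Pi_2L^{4/3}$.

To a small $v\in X$ with $v_1=\langle a,x\rangle$ we associate the
embedding
\[
  F_v:S^2\to\Omega_2,\qquad F_v(x)=a+\big(1+v_0+v_2(x)\big)x .
\]
If $v_2=0$, it parametrizes the round sphere $S_{1+v_0}(a)$. For
$\ell\in\IR$ and a metric $g$ on $\Omega_2$ define $E(v,\ell,g)\in Y$ by
\[
  \langle E(v,\ell,g),\varphi\rangle=-\int_{S^2}
  H\Big(\Delta\varphi+\big(|\Ao|^2+\Rc(\nu,\nu)+\ell\big)\varphi\Big)\dmu ,
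\]
where all quantities are those of $F_v$ with respect to $g$ and the
outer normal. For smooth data, $E$ is the function
$(W-\ell H)\dmu/\mathrm d\mu_0$.

\begin{lemma}\label{lem:E}
  There is a ball $U$ about the origin of $X\times\IR$ such that
  $E(v,\ell,g_\eps)$ is smooth in $(\eps,v,\ell)$ for $(v,\ell)\in U$
  and small $|\eps|$. For large $R$, the map $E(\cdot,\cdot,\tilde g)$
  is smooth on $U$ and
  \begin{equation}\label{eq:perturbation}
    \|E(\cdot,\cdot,\tilde g)-E(\cdot,\cdot,g_\eps)\|_{C^1(U,Y)}
    \le C\eta\eps^2 .
  \end{equation}
  Moreover, $(\ell,g)\mapsto E(0,\ell,g)$ is smooth near $(0,g^e)$ in
  $\IR\times C^2(\Omega_2)$.
\end{lemma}
\begin{proof}
  With derivatives taken in $\gamma_0$ we can write
  \[
    \langle E,\varphi\rangle=\int_{S^2}
    \big(P_1\cdot\nabla^2\varphi+P_2\cdot\nabla\varphi+P_3\,\varphi\big)\dmu_0 .
  \]
  Here $P_j$ is a polynomial of degree at most $j$ in $\nabla^2F_v$.
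  Its coefficients are fixed smooth functions of $x$, $\nabla F_v$,
  $\ell$ and $J_g\circ F_v$, where $J_g=(g,\partial g,\Rc_g)$. Thus
  $P_j\in L^{4/j}$, and $\|E\|_Y\le C\sum_j\|P_j\|_{L^{4/j}}$ by
  H\"older's inequality. Composition with a smooth function is a
  smooth operation on $C^0(S^2)$, which gives the smoothness
  statements. The coefficients and their first derivatives in
  $(v,\ell)$ involve $g$ only through $J_g$ and $\partial J_g$.
  So~\eqref{eq:perturbation} follows from
  $\|J_{\tilde g}-J_{g_\eps}\|_{C^1}\le C\eta\eps^2$.
\end{proof}

\begin{lemma}\label{lem:regularity}
  Let $U$ be small and $R$ large. If $(v,\ell)\in U$ and
  $E(v,\ell,\tilde g)=0$, then $H>0$ and $v$ is smooth, with
  $C^k$-bounds depending only on $k$ and $\tilde g$.
\end{lemma}
\begin{proof}
  The metric $\gamma$ is near $\gamma_0$ in $W^{1,4}$. So
  $(\mathrm d\mu/\mathrm d\mu_0)\Delta$ is a small perturbation of
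  $\Delta_0$, and hence an isomorphism, from $W^{2,4/3}/\IR$ to the
  functions of mean zero in $L^{4/3}$. The function
  $f=-H(|\Ao|^2+\Rc(\nu,\nu)+\ell)$ is small in $L^{4/3}$, and testing
  with $\varphi=1$ gives $\int f\dmu=0$. Thus $\Delta w=f$ has a
  solution $w$ which is small in $W^{2,4/3}$. Now
  $\int(H-w)\Delta\varphi\dmu=0$ for all $\varphi\in W^{2,4/3}$, so
  $H-w$ is constant. Hence $H\in W^{2,4/3}\subset C^{0,1/2}$ has small
  oscillation. As $H$ is near $2$ in $L^4$, it is positive. The rest
  follows by applying Schauder theory alternately to the prescribed
  mean curvature equation for $v_0+v_2$ and to $\Delta H=f$.
\end{proof}

In the metric $g_\eps$ the unit sphere has area radius
$s=(1+\eps/2)^2$. We put $\kappa_\eps=2s^{-3}$.

\begin{lemma}\label{lem:linear}
  For small $|\eps|$ we have
  \begin{align}
    E(0,\ell,g_\eps)&=-2s\sqrt{1-2\eps/s}\;(\ell-\eps\kappa_\eps),
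    \label{eq:centered}\\
    D_vE(0,\eps\kappa_\eps,g_\eps)&=\frac1s\Big[(\Delta_0+2)
    \Big(\Delta_0-\frac{6\eps}s\Big)+\frac{24\eps^2}{s^2}\Big].
    \label{eq:linear}
  \end{align}
\end{lemma}
\begin{proof}
  A centered sphere of area radius $s$ has $\Ao=0$,
  $H=2s^{-1}\sqrt{1-2\eps/s}$ and $\Rc(\nu,\nu)=-2\eps s^{-3}$. This
  gives~\eqref{eq:centered}. Let $\ell=\eps\kappa_\eps$. The variation
  $F_{tv}$ has normal speed $\alpha=sv$. Since $W-\ell H=0$ at $t=0$,
  neither its tangential part nor the variation of
  $\mathrm d\mu=s^2\mathrm d\mu_0$ contributes to $D_vE$. The term
  $|\Ao|^2$ is of second order in $t$, and
  \[
    \dot H=-\Delta\alpha-\big(\tfrac12H^2+\Rc(\nu,\nu)\big)\alpha
    =-s^{-2}(\Delta_0+2-6\eps/s)\alpha .
  \]
  As $\nu$ is an eigenvector of $\Rc$ and $\partial_\nu s=sH/2$, the
  variation of $\Rc(\nu,\nu)$ is
  $\alpha\,\partial_\nu(-2\eps s^{-3})=3\eps s^{-3}H\alpha$. Since $H$
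  is constant and $\Rc(\nu,\nu)+\ell=0$, the variation of $W-\ell H$ is
  \[
    -\Delta\dot H-3\eps s^{-3}H^2\alpha
    =s^{-4}\Big[\Delta_0\Big(\Delta_0+2-\frac{6\eps}s\Big)
    -\frac{12\eps}s\Big(1-\frac{2\eps}s\Big)\Big]\alpha .
  \]
  Multiplication by $s^2$ yields~\eqref{eq:linear}.
\end{proof}

\section{Integral curvature estimates}\label{sec:integral}

This section is needed only for theorem~\ref{thm:uniqueness}. The
first lemma combines arguments from~\cite[Lemma~5.2]{HY}
and~\cite[Section~3]{LMS}.

\begin{lemma}\label{lem:L2}
  Let $\Sigma$ be a sphere which solves~\eqref{eq:main} with $H>0$ and
  $\lambda>0$. If $\rmin$ is large, then
  \[
    \int_\Sigma|A|^2\dmu\le C,\qquad
    \int_\Sigma|\nabla\log H|^2\dmu+\int_\Sigma|\Ao^e|^2\dmu^e
    \le C\rmin^{-1}.
  \]
\end{lemma}
\begin{proof}
  Let $N=\int_\Sigma r^{-3}\dmu$. We integrate~\eqref{eq:id1}
  and~\eqref{eq:id2}, and use $|\Rc|\le Cr^{-3}$ and the Gauss--Bonnet
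  theorem for $\hat\gamma$. This gives
  \begin{equation}\label{eq:integrated}
    \int_\Sigma|\nabla\log H|^2+|\Ao|^2\dmu\le CN,\qquad
    \int_\Sigma|A|^2\dmu\le8\pi+CN .
  \end{equation}
  Put $n=\langle x/r,\nu^e\rangle$. The Euclidean first variation
  formula for the field $r^{-p}x$ is
  \[
    \int_\Sigma(2-p+pn^2)r^{-p}\dmu^e=\int_\Sigma H^er^{1-p}n\dmu^e .
  \]
  For $p=2$ it gives $\|n/r\|_{L^2}\le\frac12\|H^e\|_{L^2}$, and then
  for $p=3$ it gives
  $\int r^{-3}\dmu^e\le\frac54\rmin^{-1}\|H^e\|_{L^2}^2$. Since
  $|g-g^e|+r|\partial g|\le Cr^{-1}$, we have
  \begin{equation}\label{eq:compare}
    |H-H^e|+|\Ao-\Ao^e|\le C\big(r^{-1}|A|+r^{-2}\big).
  \end{equation}
  With~\eqref{eq:integrated} we get $N\le C\rmin^{-1}(1+N)$, so
  $N\le C\rmin^{-1}$. The claim follows from~\eqref{eq:integrated}
  and~\eqref{eq:compare}.
\end{proof}

\begin{proposition}\label{prop:round}
  For every $\delta>0$ there are $r_0$ and $\tau_0>0$ such that each
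  sphere as in lemma~\ref{lem:L2} with $\rmin>r_0$ and $|\tau|<\tau_0$
  has the form $R_e\psi(S^2)$ with $\|\psi-\id\|_{W^{2,4}}<\delta$.
\end{proposition}
\begin{proof}
  Consider a sequence of such spheres with $\rmin\to\infty$ and
  $\tau\to0$. The metric may vary along the sequence. By
  lemma~\ref{lem:L2}, theorem~\ref{thm:DM} applies to $R_e^{-1}\Sigma$.
  As $\tau=\frac1{4\pi}\int\psi h^2\dmu_0=b+o(1)$, we obtain smooth
  conformal parametrizations with $\psi\to\id$ in $W^{2,2}$ and
  $h\to1$ uniformly. In particular $\psi\to\id$ uniformly, so
  $R_e/\rmin\to1$.

  Let $H$ now denote the mean curvature of $\psi$ in $g^{R_e}$. The
  integrals in lemma~\ref{lem:L2} are scale invariant, and the induced
  metric is uniformly equivalent to $\gamma_0$. So $H$ and
  $\nabla\log H$ are bounded in $L^2(S^2)$. Since $\log H\le H$,
  theorem~\ref{thm:onofri} with $w=8\log H$ shows that $H$ is bounded
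  in $L^8(S^2)$.

  Conformality gives $\Delta_0\psi=-h^2H^e\nu^e$. By~\eqref{eq:compare},
  the field $V=-h^2H\nu^e$ therefore satisfies
  \[
    |\Delta_0\psi-V|\le CR_e^{-1}\big(1+|\nabla^2\psi|\big).
  \]
  Hence $V\to\Delta_0\id$ in $L^2$. As $V$ is bounded in $L^8$, it
  converges in $L^4$ as well. The $L^4$-estimate for $\Delta_0$ now
  yields
  \[
    \|\psi-\id\|_{W^{2,4}}
    \le C\|\Delta_0(\psi-\id)\|_{L^4}+C\|\psi-\id\|_{L^4}
    \le o(1)+CR_e^{-1}\|\psi-\id\|_{W^{2,4}},
  \]
  and we absorb the last term.
\end{proof}

\section{Position estimates}\label{sec:position}

The position of a solution is governed by $\Pi_1E$. At a round sphere
in Euclidean space, the first variation of this component sees nothing
but the scalar curvature.

\begin{lemma}\label{lem:cancel}
  Let $(v^t,\ell^t,g^t)$ be a smooth family of smooth data with
  $v^0_2=0$, $\ell^0=0$ and $g^0=g^e$. Then, at $t=0$,
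  \[
    \frac d{dt}\Pi_1E(v^t,\ell^t,g^t)
    =-(1+v^0_0)\,\frac d{dt}\Pi_1\big(\Sc_{g^t}\circ F_{v^t}\big).
  \]
\end{lemma}
\begin{proof}
  Write $E=(W/H-\ell)\,H\dmu/\mathrm d\mu_0$. At $t=0$ the surface is
  a round sphere of radius $\varrho=1+v^0_0$. There the first factor
  vanishes, the second equals $2\varrho$, and $\hat\gamma=\gamma_0$.
  The terms $|\nabla\log H|^2$ and $|\Ao|^2$ in~\eqref{eq:id2} are of
  second order in $t$. Thus
  \[
    \dot E=2\varrho\,\frac d{dt}\Big(\varrho^{-2}K_{\hat\gamma}
    -\tfrac12\Sc_{g^t}\circ F_{v^t}-\ell^t\Big),
  \]
  and the claim follows from lemma~\ref{lem:KW}.
\end{proof}

The bound $|\Sc|\le\eta r^{-5}$ enters only through the following
consequence.

\begin{lemma}\label{lem:error}
  For large $R$ we have
  $\|\Pi_1E(0,\eps\kappa_\eps,\tilde g)\|_Y\le C\eta\eps^3$.
\end{lemma}
\begin{proof}
  The map $\Psi(\ell,g)=\Pi_1\big(E(0,\ell,g)+\Sc_g|_{S^2}\big)$ is
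  smooth near $(0,g^e)$ in $\IR\times C^2(\Omega_2)$. By
  lemma~\ref{lem:cancel} and the density of smooth tensors,
  $D\Psi(0,g^e)=0$. Hence $\|D\Psi\|\le C\eps$ on the segment from
  $(\eps\kappa_\eps,g_\eps)$ to $(\eps\kappa_\eps,\tilde g)$. This
  segment has length at most $C\eta\eps^2$, and $\Psi$ vanishes at its
  first endpoint. So
  $\|\Psi(\eps\kappa_\eps,\tilde g)\|\le C\eta\eps^3$. It remains to
  recall that $|\Sc_{\tilde g}|\le C\eta\eps^3$.
\end{proof}

\section{Estimates for the rescaled operator}\label{sec:rescaled}

We substitute $v=T_\eps u$ and $\ell=\eps\kappa$, and multiply the
equation by $Q_\eps$, where
\[
  T_\eps=\Pi_0+\Pi_1+\eps\Pi_2,\qquad
  Q_\eps=\eps^{-1}\Pi_0+\eps^{-2}\Pi_1+\eps^{-1}\Pi_2 .
\]

\begin{lemma}\label{lem:extend}
  The map
  $\Phi^S(\eps,u,\kappa)=Q_\eps E(T_\eps u,\eps\kappa,g_\eps)$ extends
  smoothly to a neighborhood of $(0,0,2)$ in $\IR\times X\times\IR$.
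  At that point $\partial_\kappa\Phi^S=-2$, and $D_u\Phi^S$ is the
  isomorphism
  \[
    \CL=-12\,\Pi_0+24\,\Pi_1+\Delta_0(\Delta_0+2)\Pi_2:X\to Y .
  \]
\end{lemma}
\begin{proof}
  The map $e(\eps,u,\kappa)=E(T_\eps u,\eps\kappa,g_\eps)$ is smooth.
  It vanishes for $\eps=0$, because then the surface is a round sphere
  in Euclidean space and the multiplier is zero. Since $g_\eps$ is
  scalar flat, lemma~\ref{lem:cancel} gives
  $\Pi_1\partial_\eps e(0,u,\kappa)=0$ for smooth $u$, and so for all
  $u$ by density. By Taylor's formula,
  \[
    \eps^{-1}e=\int_0^1(\partial_\eps e)(t\eps,u,\kappa)\,dt,\qquad
    \eps^{-2}\Pi_1e=\int_0^1(1-t)\,\Pi_1(\partial_\eps^2e)(t\eps,u,\kappa)\,dt,
  \]
  and both integrals are smooth across $\eps=0$. To find the
  derivatives, evaluate them at $(\eps,0,\kappa_\eps)$ by
  lemma~\ref{lem:linear} and let $\eps\to0$. The operator $\CL$ is
  invertible by~\eqref{eq:iso}.
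\end{proof}

For the given metric and a scale $R$ we define
\[
  \Phi(u,\kappa)=\CL^{-1}Q_\eps E(T_\eps u,\eps\kappa,\tilde g)\in X .
\]
By lemma~\ref{lem:regularity}, for $(u,\kappa)$ near $(0,2)$ we have
$\Phi(u,\kappa)=0$ if and only if
\begin{equation}\label{eq:dictionary}
  R\,y^{-1}\circ F_{T_\eps u}\quad
  \text{is a smooth solution of~\eqref{eq:main} in $(M,g)$ with }
  \lambda=m\kappa R^{-3}.
\end{equation}

\begin{proposition}\label{prop:Phi}
  For every $\theta>0$ there are $\rho>0$, $\eta_0>0$ and $R_0$ such
  that for $\eta<\eta_0$, $R>R_0$, $\|u\|_X\le\rho$ and
  $|\kappa-2|\le\rho$ we have
  \[
    \|D_u\Phi-I\|\le\theta,\qquad
    \|\partial_\kappa\Phi-\tfrac16\|_X\le\theta,\qquad
    \|\Phi(0,\kappa_\eps)\|_X\le C\eta\eps .
  \]
\end{proposition}
\begin{proof}
  Since $\|T_\eps\|\le C$ and $\|Q_\eps\|\le C\eps^{-2}$,
  estimate~\eqref{eq:perturbation} shows that $\Phi$ differs from
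  $\CL^{-1}\Phi^S(\eps,\cdot,\cdot)$ by at most $C\eta$ in $C^1$. So
  the first two bounds follow from lemma~\ref{lem:extend} by
  continuity. By~\eqref{eq:centered} and~\eqref{eq:perturbation} we
  have $\|E(0,\eps\kappa_\eps,\tilde g)\|_Y\le C\eta\eps^2$. Together
  with lemma~\ref{lem:error} this gives the third bound.
\end{proof}

\section{Existence and uniqueness of the foliation}\label{sec:foliation}

We apply proposition~\ref{prop:Phi} with a universal constant
$\theta\le\frac12$, chosen so small that~\eqref{eq:velocity} below
holds. This fixes $\rho$ and $\eta_0$, and we assume $\eta<\eta_0$.

\subsection{Existence}

For small $\lambda>0$ let $R=R(\lambda)$ be the large solution of
$\phi(R)^2R=(2m/\lambda)^{1/3}$. At this scale, $\lambda$ corresponds
to $\kappa=\kappa_\eps$ in~\eqref{eq:dictionary}. The map
$u\mapsto u-\Phi(u,\kappa_\eps)$ is $\frac12$-Lipschitz on the ball
$\|u\|_X\le\rho$ and moves the origin by at most $C\eta\eps$. Hence
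there is $\lambda_1>0$ such that for $\lambda\in(0,\lambda_1)$ the map
$\Phi(\cdot,\kappa_\eps)$ has exactly one zero $u$ in this ball, and
\[
  \|u\|_X\le C\eta\eps .
\]
Writing $u_1=\langle a,x\rangle$, we define
\[
  \psi_\lambda=R\,y^{-1}\circ F_{T_\eps u},\qquad
  \Sigma_\lambda=\psi_\lambda(S^2),\qquad
  a_\lambda=Ra,\qquad R_\lambda=R(1+u_0).
\]
By lemma~\ref{lem:regularity}, $\Sigma_\lambda$ is a smooth solution
of~\eqref{eq:main} with $H>0$. We have
$|a_\lambda|+|R_\lambda-R|\le CR\eta\eps\le C\eta$. This
gives~\eqref{eq:position}, because $\phi(t)^2t=t+m+m^2/(4t)$ is
$1$-Lipschitz for large $t$. Estimate~\eqref{eq:shape} follows from
$\|\eps u_2\|_X+\|y^{-1}-\id\|_{C^2}\le C\eta\eps^2$.

\subsection{Uniqueness}

\begin{proposition}\label{prop:local}
  There are $\delta>0$ and $R_1$ with the following property. Let
  $R>R_1$ and $\|\psi-\id\|_{W^{2,4}}<\delta$. If $\Sigma=R\psi(S^2)$
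  is a smooth solution of~\eqref{eq:main} for some $\lambda\in\IR$,
  then $\lambda\in(0,\lambda_1)$ and $\Sigma=\Sigma_\lambda$.
\end{proposition}
\begin{proof}
  Consider a sequence of such solutions with $R\to\infty$ and
  $\psi\to\id$ in $W^{2,4}$, where again the metric may vary. It
  suffices to show that the conclusion holds eventually. By
  lemma~\ref{lem:coordinates}, also $\tilde\psi=y\circ\psi\to\id$ in
  $W^{2,4}$.

  We first choose the center. For $|a|\le\frac12$ the map
  $\chi_a=(\tilde\psi-a)/|\tilde\psi-a|$ is eventually a
  diffeomorphism of $S^2$. So $\tilde\psi(S^2)$ is the radial graph
  about $a$ of $f_a=|\tilde\psi-a|\circ\chi_a^{-1}$. Uniformly in $a$
  and $x$, this function converges to the one for the unit sphere,
  \[
    -\langle a,x\rangle+\sqrt{1-|a|^2+\langle a,x\rangle^2}.
  \]
  The root is even in $x$. Hence $\Pi_1f_a=\langle b(a),x\rangle$ with
  $b$ continuous and $b(a)=-a+o(1)$. Brouwer's theorem for
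  $a\mapsto a+b(a)$ gives $a=o(1)$ with $\Pi_1f_a=0$. For this $a$ we
  have $\chi_a\to\id$ and $|\tilde\psi-a|\to1$ in $W^{2,4}$, so
  $f_a\to1$ in $X$ by the chain rule. Thus $\tilde\psi(S^2)=F_v(S^2)$
  with $v=f_a-1+\langle a,x\rangle\to0$ in $X$.

  Now $E(v,\ell,\tilde g)=0$ with $\ell=R^2\lambda$. Testing with
  $\varphi=1$ shows that $\ell\to0$, since $\int H\dmu\to8\pi$ and
  $\int H(|\Ao|^2+\Rc(\nu,\nu))\dmu\to0$. The smooth map
  $(\eps,v,\ell)\mapsto E(v,\ell,g_\eps)$ vanishes at $(0,v_0+v_1,0)$,
  and its differential at the origin is given by
  lemma~\ref{lem:linear}. By the mean value theorem,
  \[
    E(v,\ell,g_\eps)=\Delta_0(\Delta_0+2)v_2-2(\ell-2\eps)
    +o\big(\eps+\|v_2\|_X+|\ell|\big).
  \]
  The left hand side is $O(\eps^2)$ by~\eqref{eq:perturbation}. We
  apply $\Pi_2$ and $\Pi_0$, use~\eqref{eq:iso} and absorb, to get
  $\|v_2\|_X+|\ell-2\eps|=o(\eps)$. In other words,
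  \[
    u:=T_\eps^{-1}v\to0,\qquad\kappa:=\lambda R^3/m\to2,\qquad
    \Phi(u,\kappa)=0 .
  \]
  In particular $\lambda\in(0,\lambda_1)$ eventually, and
  $R(\lambda)/R\to1$. We may therefore repeat the argument with
  $R(\lambda)$ and $(R/R(\lambda))\psi$ in place of $R$ and $\psi$.
  Then $\kappa=\kappa_\eps$, and eventually $\|u\|_X\le\rho$. So $u$
  is the zero which defines $\Sigma_\lambda$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:uniqueness}]
  Apply proposition~\ref{prop:round} with the $\delta$ of
  proposition~\ref{prop:local}, which we may take so small that
  $|\psi|\le2$. Then $R_e\ge\rmin/2>R_1$ if $r_0$ is large, and so
  $\Sigma=\Sigma_\lambda$. Let $\lambda_0<\lambda_1$ be the constant
  fixed below. The $\Sigma_\lambda$ with
  $\lambda\in[\lambda_0,\lambda_1)$ lie in a region $\{r\le C\}$, so
  $\lambda<\lambda_0$ once $r_0>C$.
\end{proof}

\subsection{Foliation}

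\begin{proof}[End of the proof of theorem~\ref{thm:existence}]
  As $\lambda\to0$ we have $R(\lambda)^{-1}\psi_\lambda\to\id$ in
  $W^{2,4}$, uniformly in $g$. So if $\lambda_0<\lambda_1$ is small,
  then for $\lambda\le\lambda_0$ the surface $\Sigma_\lambda$
  satisfies the hypotheses of proposition~\ref{prop:local} with
  $R=R(\lambda)$, and it is a radial graph
  $\{f(x,\lambda)x:x\in S^2\}$.

  Fix $\lambda_*\in(0,\lambda_0]$ and keep the scale $R=R(\lambda_*)$
  fixed. By the implicit function theorem, the zero which defines
  $\Sigma_{\lambda_*}$ lies on a smooth curve $u(\kappa)\in X$ with
  $\Phi(u(\kappa),\kappa)=0$. For $\kappa$ near $\kappa_\eps$,
  proposition~\ref{prop:local} identifies the corresponding
  surface~\eqref{eq:dictionary} with $\Sigma_\lambda$, where
  $\lambda=m\kappa R^{-3}$. All derivatives of $u(\kappa)(x)$ in
  $\kappa$ alone are locally bounded, and by
  lemma~\ref{lem:regularity} so are all derivatives in $x$ alone.
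  Elliptic regularity for $\partial_\kappa^{2k}+\Delta_0^k$, $k\ge1$,
  shows that $u$ is jointly smooth. Hence $f$ is smooth.

  By proposition~\ref{prop:Phi}, the derivative
  $u'=-(D_u\Phi)^{-1}\partial_\kappa\Phi$ differs from the constant
  $-\frac16$ by at most a universal multiple of $\theta$ in $X$. For
  small $\theta$ this gives
  \begin{equation}\label{eq:velocity}
    \big|\partial_\kappa F_{T_\eps u(\kappa)}(x)+\tfrac16x\big|
    \le\tfrac1{12}\qquad\text{for all }x\in S^2 .
  \end{equation}
  If $\lambda_0$ is small, $Dy^{-1}$ is uniformly near the identity,
  and the outer Euclidean normal of $\Sigma_{\lambda_*}$ at
  $\psi_{\lambda_*}(x)$ is uniformly near $x$. So the normal speed of
  the family is negative, that is, $\partial_\lambda f<0$. Since
  $f\to\infty$ as $\lambda\to0$, the map
  $(x,\lambda)\mapsto f(x,\lambda)x$ is a diffeomorphism from
  $S^2\times(0,\lambda_0)$ onto the exterior of $\Sigma_{\lambda_0}$,
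  whose complement in $M$ is compact.
\end{proof}

\end{document}
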